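\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\let\NG\relax
\DeclareMathOperator{\NG}{NG}
\DeclareMathOperator{\ex}{ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Singer difference sets and an explicit $K_{4,6}$\\ in the projective norm graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M\'esz\'aros, R\'onyai and Szab\'o described the planar Singer difference set as the root set of $X^{q+1}+X+1$. With this description they completed the proof, begun jointly with Bayer, that the projective norm graph $\NG(q,4)$ contains $K_{4,6}$ for all $q\geq 5$. We give short, self-contained proofs of both results. A copy of $K_{4,6}$ arises from four suitable elements of the difference set with product $1$, and we write such elements down explicitly. No quadratic characters, character sums or computer calculations are needed. The argument applies to every cyclic cubic extension of a field with at least five elements, so it also settles the case of infinite fields.
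\end{abstract}

\section{Introduction and results}

\subsection{Projective norm graphs}

Let $\K/\F$ be a Galois extension of degree $3$, and fix a generator $\phi$ of its Galois group. For $X\in\K$ we write $X'=\phi(X)$ and $X''=\phi(\phi(X))$, so the norm and the trace are $\N(X)=XX'X''$ and $\Tr(X)=X+X'+X''$. The \emph{projective norm graph} $\NG(\F,\K)$ is the graph on $\K\times\F^*$ in which $(A,a)$ is joined to $(B,b)$ when $\N(A+B)=ab$. For $\F=\F_q$ and $\K=\F_{q^3}$ we take $\phi(X)=X^q$ and call the graph $\NG(q,4)$.

Alon, R\'onyai and Szab\'o~\cite{ARSz} showed that $\NG(q,4)$ is $K_{4,7}$-free, and deduced that the Tur\'an number $\ex(n,K_{4,7})$ has order $n^{7/4}$. This raised the question whether the same graphs also avoid $K_{4,6}$. The negative answer came in three steps. Grosu~\cite{G} found a $K_{4,6}$ for a set of primes $q$ of density $\frac19$. Bayer, M\'esz\'aros, R\'onyai and Szab\'o~\cite{BMRSz} covered all finite fields of characteristic at least $5$, using quadratic characters. M\'esz\'aros, R\'onyai and Szab\'o~\cite{MRSz} then treated all $q\geq5$ of characteristic $p\not\equiv1\pmod 3$. For $p\equiv2\pmod3$ they combine a counting argument with a tower of quadratic extensions and a computer example at $q=16$. For $p=3$ they use a discriminant criterion, the norm of a polynomial of degree eight, a character sum, and a separate argument at $q=9$.

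\subsection{Difference sets}

A subset $\cD$ of a multiplicative Abelian group is a \emph{(planar) difference set} if each element $A\ne1$ can be written in exactly one way as $A=A_1A_2$ with $A_1\in\cD$ and $A_2\in\cD^{-1}$. Following~\cite{MRSz}, we call this the \emph{mixed representation} of $A$. Two difference sets are \emph{equivalent} if a group isomorphism takes one to a translate of the other. The classical example is due to Singer~\cite{S}. It consists of the classes of the nonzero elements of trace $0$ in $\F_{q^3}^*/\F_q^*$.

\subsection{Results}

\paragraph{Difference sets.}
Let $\cN\subseteq\K^*$ be the group of elements of norm $1$, and let $\cH_1$ and $\cH_2$ be the sets of zeros in $\K$ of
\[
h_1(X)=XX'+X+1\qquad\text{and}\qquad h_2(X)=XX'+X'+1 .
\]
The first two statements are Theorem~1.1 and Corollary~1.2 of~\cite{MRSz}.

\begin{thm}\label{thm:diff}
We have $\cH_2=\cH_1^{-1}$, and $\cH_1,\cH_2$ are equivalent difference sets in $\cN$. The mixed representation $A=A_1A_2$ of $A\in\cN\setminus\{1\}$ has factors
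\begin{equation}\label{eq:mixed}
A_1=\frac{AA'-1}{1-A'}\in\cH_1,\qquad A_2=\frac{A-AA'}{AA'-1}\in\cH_2 .
\end{equation}
\end{thm}

\begin{cor}\label{cor:singer}
The roots in $\F_{q^3}$ of each of the polynomials $X^{q+1}+X+1$ and $X^{q+1}+X^q+1$ form a difference set of size $q+1$ in $\cN$, equivalent to Singer's. The mixed representations are given by~\eqref{eq:mixed} with $A'=A^q$.
\end{cor}

\paragraph{Projective norm graphs.}
Our main simplification concerns the next theorem. For finite fields it contains \cite[Theorem~1.3]{MRSz}, as well as the existence of $K_{4,6}$ in the characteristics for which that paper relies on~\cite{BMRSz}. For infinite fields it answers a question left open in the concluding remarks of~\cite{MRSz}.

\begin{thm}\label{thm:K46}
If $|\F|\geq5$, then $\NG(\F,\K)$ has a subgraph isomorphic to $K_{4,6}$. In particular, so does $\NG(q,4)$ for every prime power $q\geq5$.
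\end{thm}

The reduction of Theorem~\ref{thm:K46} to factorizations over $\cH_1\cup\cH_2$ comes from~\cite{BMRSz,MRSz}, and we reprove the part we need. Most of the work in those proofs goes into showing that suitable factorizations exist. We replace that step by two identities, \eqref{eq:id1} and~\eqref{eq:id2}. Apart from basic Galois theory, the only outside result we use is Hilbert's Theorem~90, and only for Corollary~\ref{cor:singer}.

\section{Proofs}

\subsection{Basic properties of $\cH_1$ and $\cH_2$}

The facts below all occur in~\cite{MRSz}. For $U\in\K^*$ put $\rho(U)=U'/U$. Then $\rho$ is a homomorphism with kernel $\F^*$.

\begin{prop}\label{prop:H}\
\begin{enumerate}
\item[(i)] $\cH_2=\cH_1^{-1}$, $\ \phi(\cH_1)=\cH_1$, $\ \cH_1\cap\cH_2\subseteq\F$ and $|\cH_1\cap\F|\leq2$.
\item[(ii)] Every $X\in\cH_1\cup\cH_2$ satisfies $\N(X)=1$ and $\N(X+1)=-1$.
\item[(iii)] $\rho(U)\in\cH_1$ if and only if $\Tr(U)=0$. Consequently $|\cH_1|\geq|\F|+1$.
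\end{enumerate}
\end{prop}

\begin{proof}
(i) Neither set contains $0$. The first three claims follow from $XX'h_2(1/X)=h_1(X)$, $h_1(X')=h_1(X)'$ and $h_1(X)-h_2(X)=X-X'$. On $\F$ we have $h_1(X)=X^2+X+1$, which gives the fourth.

(ii) If $X\in\cH_1$, then $X'X''=-(X'+1)$. Hence $\N(X)=-(XX'+X)=1$ and $\N(X+1)=\N(-XX')=-1$. It follows that $\N(1/X)=1$ and $\N(1/X+1)=\N(X+1)/\N(X)=-1$, which covers $\cH_2$.

(iii) We have $h_1(U'/U)=(U''+U'+U)/U$. The kernel of the $\F$-linear map $\Tr\colon\K\to\F$ has dimension at least $2$, so it contains at least $|\F|+1$ cosets of $\F^*$. These have different images under $\rho$.
\end{proof}

\subsection{The difference set property}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
By Proposition~\ref{prop:H}, the sets $\cH_1$ and $\cH_2$ lie in $\cN$ and are exchanged by the automorphism $X\mapsto1/X$. Let $A\in\cN\setminus\{1\}$. It remains to show that $\beta(A):=(AA'-1)/(1-A')$ is the one and only $B$ with $B,\,B/A\in\cH_1$, for then $A_1=B$ and $A_2=A/B$ are as in~\eqref{eq:mixed}.

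There is no other candidate, because
\[
h_1(B)-AA'\,h_1(B/A)=(1-A')B-(AA'-1).
\]
(This combination is also used in \cite[Section~3]{MRSz}.) Now let $B=\beta(A)$. Since $AA'A''=1$ and $AA'\neq1$,
\[
B'=\frac{A'A''-1}{1-A''}=\frac{A'-AA'}{AA'-1},\qquad\text{so}\qquad BB'=\frac{A'-AA'}{1-A'}=-(B+1).
\]
Thus $\beta$ maps $\cN\setminus\{1\}$ into $\cH_1$. As $B/A=\beta(1/A)$, both $B$ and $B/A$ lie in $\cH_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singer}]
Hilbert's Theorem~90 (see~\cite{L}) says that $\rho(\K^*)=\cN$. So $\rho$ induces an isomorphism $\K^*/\F^*\to\cN$. By Proposition~\ref{prop:H}(iii) it takes the $q+1$ classes of trace $0$ onto $\cH_1$. The rest is Theorem~\ref{thm:diff}.
\end{proof}

\subsection{A norm equation system with six solutions}

Consider, for a parameter $A\in\cN\setminus\{1\}$, the system
\begin{equation}\label{eq:system}
\N(Y)=1,\qquad \N(Y+1)=-1,\qquad \N(Y+A)=-1 .
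\end{equation}

\begin{thm}\label{thm:six}
If $|\F|\geq5$, then \eqref{eq:system} has six distinct solutions $Y\in\K$ for some $A\in\cN\setminus\{1\}$.
\end{thm}

Call a quadruple $(X_1,X_2,X_3,X_4)$ of elements of $\cH_1\setminus\F$ \emph{good} if
\[
X_1X_2X_3X_4=1,\qquad X_1\neq X_2,\qquad X_3\neq X_4 .
\]
By the next proposition, one good quadruple is all we need.

\begin{prop}\label{prop:good}
If $(X_1,X_2,X_3,X_4)$ is good, then $A=X_1X_2$ lies in $\cN\setminus\{1\}$ and \eqref{eq:system} has six distinct solutions.
\end{prop}

\begin{proof}
As $\cH_1\cap\cH_2\subseteq\F$, no $X_i$ lies in $\cH_2$. In particular $X_1\neq1/X_2$, so $A\neq1$. Together with the mixed representation we have three factorizations
\[
A=X_1\cdot X_2=X_3^{-1}\cdot X_4^{-1}=A_1\cdot A_2
\]
over $\cH_1\cup\cH_2$. Each factor $Y$ solves~\eqref{eq:system} by Proposition~\ref{prop:H}(ii), since $\N(Y+A)=\N(Y)\N(1+A/Y)$.

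The three pairs of factors are orbits of the involution $Y\mapsto A/Y$. The first meets only $\cH_1$, the second meets only $\cH_2$, and the third meets both. So they are different orbits, hence disjoint. The first two have two elements each by assumption. If $A_1=A_2$, then $A_1\in\F$, so $X_1\neq A_1$. But then $X_1\cdot A_1^{-1}=A_1\cdot X_2^{-1}$ are two different mixed representations of an element other than $1$, contrary to Theorem~\ref{thm:diff}.
\end{proof}

\subsubsection{Characteristic different from $3$}

Here we apply the difference set property to an element of $\cH_1$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:six} when $\operatorname{char}\F\neq3$]
Choose $X\in\cH_1\setminus\F$, and in characteristic $2$ require also that $X^7\neq1$. Proposition~\ref{prop:H} shows that this is possible. Indeed, the first condition excludes at most two elements of $\cH_1$, and $|\cH_1|\geq6$. The second excludes at most six more, since $1\notin\cH_1$, and in characteristic $2$ we have $|\F|\geq8$ and $|\cH_1|\geq9$.

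By Theorem~\ref{thm:diff} we can write $X=W/V$ with $V,W\in\cH_1$. Then $W',W''\in\cH_1$ as well, and
\begin{equation}\label{eq:id1}
X\cdot V\cdot W'\cdot W''=\N(W)=1 .
\end{equation}
Substituting $X'=-(X+1)/X$ in~\eqref{eq:mixed} gives
\[
W=-\frac{X(X+2)}{2X+1},\qquad V=-\frac{X+2}{2X+1}.
\]
Since $X\notin\F$, the elements $1,X,X^2$ are linearly independent over $\F$. Hence $W\notin\F$, so $W'$ and $W''$ are distinct and lie outside $\F$. Also $V\notin\F$, because $X+2$ and $2X+1$ are proportional over $\F$ only if $3=0$.

If $\operatorname{char}\F\neq2$, then $X-V=2(X^2+X+1)/(2X+1)\neq0$, so $(X,V,W',W'')$ is good.

If $\operatorname{char}\F=2$, then $V=X$ and $W=X^2$, and the reordered quadruple $(X,W',X,W'')$ is good. Otherwise $X=\sigma(X)^2$ for $\sigma=\phi$ or $\sigma=\phi\circ\phi$, and using this three times gives $X=X^8$, which we excluded.
\end{proof}

The factorization $1/W=W'W''$ appears in \cite[Proposition~2.7]{MRSz}. Separating a repeated factor by regrouping is a device used there in characteristic $3$.

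\subsubsection{Characteristic $3$}

Now the element $V$ above equals $1$, so we need another identity. We find four elements of trace $0$ whose product lies in $\F$, and apply $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:six} when $\operatorname{char}\F=3$]
We start from the usual Artin--Schreier generator of $\K$. Take $U\notin\F$ of trace $0$ and put $d=U'-U\neq0$. Then $d'-d=\Tr(U)=0$, so $d\in\F$, and $Z=U/d$ satisfies $Z'=Z+1$. The element $c=Z^3-Z=\N(Z)$ lies in $\F^*$. Replacing $Z$ by $Z+a$ with $a\in\F$ changes $c$ to $c+a^3-a$, which equals $\pm1$ for at most six values of $a$. As $|\F|\geq9$, we may assume $c\neq\pm1$. Put
\[
U_1=Z,\qquad U_2=Z-c,\qquad U_3=Z-\frac1{c-1},\qquad U_4=Z-\frac1{c+1}.
\]
Each $U_i$ satisfies $U_i'=U_i+1$, so $U_i\notin\F$ and $\Tr(U_i)=3U_i+3=0$. Therefore $X_i=\rho(U_i)=1+1/U_i$ lies in $\cH_1\setminus\F$. From $U_1\neq U_2$ and $U_3\neq U_4$ we get $X_1\neq X_2$ and $X_3\neq X_4$. Finally, using $3=0$ and $Z^3-Z=c$,
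\begin{align}
(c^2-1)\,U_1U_2U_3U_4&=Z(Z-c)\bigl((c^2-1)Z^2+cZ+1\bigr)\notag\\
&=Z\bigl((c^2-1)(Z^3-Z)-(c^3+c)Z^2-c\bigr)\notag\\
&=(c^3+c)(Z-Z^3)=-c^2(c^2+1).\label{eq:id2}
\end{align}
So $U_1U_2U_3U_4\in\F^*=\ker\rho$. Hence $X_1X_2X_3X_4=1$, and the quadruple is good.
\end{proof}

\subsection{From six solutions to a $K_{4,6}$}

The last step is the change of variables used in~\cite{BMRSz,MRSz}.

\begin{proof}[Proof of Theorem~\ref{thm:K46}]
Take $A$ and solutions $Y_1,\dots,Y_6$ from Theorem~\ref{thm:six}. With $(P_1,P_2,P_3)=(0,1,A)$ and $(a_1,a_2,a_3)=(1,-1,-1)$ we have $\N(Y_j+P_i)=a_i$. Choose $T\in\K$ such that
\[
T\neq-P_i,\qquad T\neq Y_j,\qquad 2T\neq Y_j-P_i\qquad\text{for all }i,j .
\]
In characteristic $2$ the last condition holds automatically, as $\N(Y_j+P_i)\neq0$. So at most $3+6+18$ values of $T$ are forbidden, while $|\K|\geq125$. Consider the vertices
\[
(0,1),\quad\Bigl(\frac1{P_i+T},\frac{a_i}{\N(P_i+T)}\Bigr)\quad(1\le i\le3)
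\]
and
\[
\Bigl(\frac1{Y_j-T},\frac1{\N(Y_j-T)}\Bigr)\quad(1\le j\le6).
\]
By the choice of $T$ their ten first coordinates are defined and distinct. The last six vertices are clearly adjacent to $(0,1)$. They are adjacent to the other three because
\[
\N\Bigl(\frac1{P_i+T}+\frac1{Y_j-T}\Bigr)=\frac{\N(Y_j+P_i)}{\N(P_i+T)\N(Y_j-T)}=\frac{a_i}{\N(P_i+T)}\cdot\frac1{\N(Y_j-T)}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

\paragraph{Small fields.}
The hypothesis $|\F|\geq5$ cannot be weakened. The graph $\NG(2,4)$ has only eight vertices, and a computer search reported in~\cite{MRSz} shows that $\NG(3,4)$ and $\NG(4,4)$ are $K_{4,6}$-free. Given that search, Theorem~\ref{thm:K46} shows that these are the only three $K_{4,6}$-free graphs among all $\NG(\F,\K)$ with $[\K:\F]=3$.

\paragraph{Why no squares have to be found.}
For characteristic at least $5$, the argument of~\cite{BMRSz} looks for an element $A\in(\cH_1\cup\cH_2)\setminus\F_q$ such that $A^2+A+1$ is a square. Our parameter $A=W$ is an explicit element of this kind, since
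\[
W^2+W+1=\Bigl(\frac{X^2+X+1}{2X+1}\Bigr)^2 .
\]
The earlier proofs obtain factors of $A$ as the roots of a quadratic equation, and so must control its discriminant. Choosing the factors first removes that condition, and with it the need for $\F$ to be finite.

\begin{thebibliography}{9}
\bibitem{ARSz} N. Alon, L. R\'onyai, T. Szab\'o. Norm-graphs: variations and applications. Journal of Combinatorial Theory, Series B {\bf 76}:280--290 (1999).
\bibitem{BMRSz} T. Bayer, T. M\'esz\'aros, L. R\'onyai, T. Szab\'o. Exploring projective norm graphs. arXiv:1908.05190 (2019).
\bibitem{G} C. Grosu. A note on projective norm graphs. International Journal of Number Theory {\bf 14}(1):55--62 (2018).
\bibitem{L} S. Lang. Algebra. Springer-Verlag, New York (2002).
\bibitem{MRSz} T. M\'esz\'aros, L. R\'onyai, T. Szab\'o. Singer difference sets and the projective norm graph. arXiv:1908.05591 (2019).
\bibitem{S} J. Singer. A theorem in finite projective geometry and some applications to number theory. Transactions of the American Mathematical Society {\bf 43}(3):377--385 (1938).
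\end{thebibliography}

\end{document}
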